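# X-Ray Edge Spectra for Long-Range Core-Hole Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power law at the X-ray edge requires the sum of the squared phase shifts to converge. We treat the ideal Fermi gas in $d=2,3$ dimensions when it diverges, namely for core-hole potentials with a tail $|x|^{-\alpha}$, $1<\alpha\le(d+1)/2$, of arbitrary angular shape. We prove that the independent-boson term gives the exact leading behaviour of the logarithm of the integrated spectrum, without linearizing the dispersion or assuming weak coupling. With $\beta=d+1-2\alpha$, the power law is replaced by $\exp(-c\ln^2\omega)$ for $\beta=0$, which includes an electric dipole in 3D, and by $\exp(-c\,\omega^{-\beta/(1-\beta)})$ for $0<\beta<1$. For $\beta\ge1$ the threshold disappears, and we find the tail that replaces it. All constants are explicit. The upper bounds hold for every coupling, and the matching lower bounds for every coupling outside a set of Hausdorff dimension zero.

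## 1 Introduction

The theory of the X-ray edge goes back to Anderson [1], Mahan [2], and Nozières and De Dominicis [3]. Schotte and Schotte [4] recovered it by bosonization, Combescot and Nozières [5] gave a determinant formulation, and later work is reviewed in [6]. The outcome is a power law whose exponent contains $\sum_j(\delta_j/\pi)^2$, summed over all scattering channels. Rigorous results on the related ground-state overlap include a power-law upper bound for compactly supported potentials [7] and the exact exponent for a point interaction [8]; see also [9].

Setlur [10] applied sea-bosons to the Thomas–Fermi potential in 3D. He found an exponent $(\pi a_Bq_{TF})^{-2}$, which diverges as the screening is removed. The difficulty is general. For a tail $|x|^{-\alpha}$ the Born phase shifts fall off as $l^{1-\alpha}$, so the sum of their squares diverges for $\alpha\le(d+1)/2$. The existing theory then does not say what the edge looks like.

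The closest studies that we know of leave this range open. The $r^{-3}$ impurity of Dizer et al. [11] still has a finite exponent. Tupitsyn and Prokof'ev [12] study an interacting gas that screens the impurity. Khveshchenko and Anderson [13] obtained a stretched-exponential edge for fermions coupled to an overdamped mode. They worked in the Gaussian approximation and pointed out that higher cumulants might restore a power law.

Here we determine the edge throughout $1<\alpha\le(d+1)/2$, with all cumulants under control. The result is the theorem of Section 3.5. Two classical ideas enter the proof. One is Widom's comparison of truncated convolution operators through products of Hankel operators [14]. The other is the use of subharmonicity to turn an upper bound into a lower bound off a polar set [15].

## 2 The Hamiltonian

We set $\hbar=m=k_F=1$, ignore spin, and write $\epsilon_k=(k^2-1)/2$. With $c_k$ for the conduction electrons and $b$ for the core electron,

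$$H=\sum_k\epsilon_kc_k^\dagger c_k+\lambda\sum_{k,k'}V_{kk'}c_k^\dagger c_{k'}\,bb^\dagger+E_0b^\dagger b .\tag{1}$$

The coupling $\lambda$ may have either sign. The potential $V$ is real and bounded, and at large $|x|$

$$V(x)=\Theta(x/|x|)\,|x|^{-\alpha}+O(|x|^{-\alpha'}),\qquad 1<\alpha\le\tfrac{d+1}2<\alpha' .\tag{2}$$

Here $\Theta$ is smooth and not identically zero, and we may take $\alpha'<d$. Put $\beta=d+1-2\alpha$, so that $0\le\beta<d-1$.

With $\hat V(q)=\int e^{-iq\cdot x}V\,dx$, the homogeneous tail has a transform $\tilde\Theta(q/|q|)|q|^{\alpha-d}$, where $\tilde\Theta$ is smooth and nonzero. Fix a smooth radial function $0\le\zeta\le1$, supported in $|q|\le\frac12$ and equal to 1 near 0. Split

$$V=V_1+V_2,\qquad \hat V_1=\zeta\,\tilde\Theta\,|q|^{\alpha-d}.$$

Then $|V_2|\le C\langle x\rangle^{-\alpha'}$, where $\langle x\rangle=(1+x^2)^{1/2}$.

Let $h_0$ be multiplication by $\epsilon_k$. Let $P$ project on $|k|<1$, and put $Q=1-P$ and $B=QVP$. We write $\|\cdot\|_p$ for the Schatten norms. The volume of $\{k:|k|<1<|k+q|\}$ is at most $C\min(|q|,1)$, so

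$$\|B\|_2^2\le C\int|\hat V(q)|^2\min(|q|,1)\,dq<\infty .\tag{3}$$

The sums in (1) are defined by dividing $|k|\le n$ into finitely many cells of diameter at most $1/n$, none crossing the Fermi surface. Each cell carries one orbital, constant on it, and $h_0$ and $V$ are compressed to the span of these orbitals. We then let $n\to\infty$.

Constants $C,c>0$ never depend on $n$ or on the time $\tau$ introduced below. The number $\eta>0$ can be taken arbitrarily small.

## 3 Absorption Spectra from Fermi's Golden Rule

The initial state $|i\rangle$ is the filled Fermi sea. The final Hamiltonian $H_f$ is the second quantization of $h=h_0+\lambda V$, and we measure its eigenvalues $E_f$ from $\langle i|H_f|i\rangle$.

The photon adds an electron, through $a^\dagger$, in a normalized orbital $\phi=Q\phi$. We assume that $\phi(k)$ is continuous on $|k|\ge1$ and does not vanish identically on the Fermi surface. Up to a constant factor, the absorption spectrum is

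$$W(\omega)=\sum_f|\langle f|a^\dagger|i\rangle|^2\,\delta(\omega-E_f).$$

Omitting $a^\dagger$ gives the photoemission line $W_0$. Define

$$\mathcal F(\tau)=\int e^{-\tau\omega}W\,d\omega,\qquad Z(\tau)=\int e^{-\tau\omega}W_0\,d\omega .$$

The free propagator is $g(s)=e^{-sh_0}Q$ for $s>0$ and $g(s)=-e^{-sh_0}P$ for $s<0$. Its norm is at most 1. For $|\lambda|\tau\|V\|_\infty<1$, Wick's theorem gives the linked-cluster expansions

$$\ln Z=\sum_{j\ge2}\frac{(-1)^{j-1}\lambda^j}{j}\int_{[0,\tau]^j}\operatorname{tr}\big[Vg(s_1-s_2)\cdots Vg(s_j-s_1)\big]\,ds,\tag{4}$$

$$\frac{\mathcal F}{Z}=\sum_{j\ge0}(-\lambda)^j\int_{[0,\tau]^j}\langle\phi,g(\tau-s_1)Vg(s_1-s_2)\cdots Vg(s_j)\phi\rangle\,ds.\tag{5}$$

In each trace, every $V$ is read as standing between the projections of its two cyclic neighbours. A closed loop of times has both a forward and a backward step, so it contains both $B$ and $B^\dagger$. Therefore

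$$\big|\operatorname{tr}[\cdots]\big|\le\|B\|_2^2\,\|V\|_\infty^{j-2}.\tag{6}$$

As $n\to\infty$, $B$ converges in Hilbert–Schmidt norm, and the other factors and their adjoints converge strongly. Every Taylor coefficient in $\lambda$ thus converges.

To reach all $\lambda$ we use Carleman's inequality [16,17]. Let $\det_p$ be the determinant with the first $p-1$ terms of $\operatorname{tr}\ln$ removed. For $p=1,2,3$,

$$|{\det}_p(1+X)|\,\big(1+\|(1+X)^{-1}\|\big)\le\exp C\big(1+\|X\|_p^p\big).\tag{7}$$

At finite $n$, $Z$ is the determinant of $Pe^{-\tau h}Pe^{\tau PhP}$ on the range of $P$. Expand twice by Duhamel's formula in the off-diagonal part $\lambda(B+B^\dagger)$. This shows that the operator differs from the identity by at most $\tau^2|\lambda|^2\|B\|_2^2e^{C\tau(1+|\lambda|)}$ in trace norm. Also,

$$\mathcal F=Z\,\big\langle\phi,\big[e^{-\tau h}-e^{-\tau h}P(Pe^{-\tau h}P)^{-1}Pe^{-\tau h}\big]\phi\big\rangle .$$

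By (7), both functions are locally bounded in $\lambda\in\mathbb C$, uniformly in $n$. By Vitali's theorem they converge to entire functions of $\lambda$.

For real $\lambda$, the continuity theorem for Laplace transforms now gives limiting spectra $W$ and $W_0$. They are probability measures, since (4)–(6) show that $Z,\mathcal F\to1$ as $\tau\to0$. From here on we work in this limit.

### 3.1 Estimates on the Propagator

Let $0<p,p'<d<p+p'$, and suppose that $\gamma=d+1-p-p'$ is not zero. We claim that

$$J_{p,p'}(s):=\max_\pm\big\|\langle x\rangle^{-p/2}g(\pm s)\langle x\rangle^{-p'/2}\big\|_2^2\le C\begin{cases}s^{-d/2},&s\le1,\\ s^{\max(\gamma,0)-2},&s\ge1.\end{cases}\tag{8}$$

The transform of $\langle x\rangle^{-p}$ is bounded by $C|q|^{p-d}e^{-|q|/2}$. Hence

$$J_{p,p'}(s)\le C\iint e^{-s|\epsilon_k|-s|\epsilon_{k'}|}\,|k-k'|^{1-d-\gamma}e^{-|k-k'|}\,dk\,dk' .$$

Since $\gamma<1$, dropping the factor $e^{-s|\epsilon_{k'}|}$ gives the bound for $s\le1$. For $s\ge1$, momenta outside the shell $\frac12<|k|<2$ contribute $O(e^{-cs})$. Inside the shell the angular integrals give at most $C|\epsilon_k-\epsilon_{k'}|^{-\max(\gamma,0)}$. Rescaling both energies by $s$ completes the proof of (8). Since $J$ decreases with $p$, the case $\gamma=0$ holds with an extra factor $s^\eta$.

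We also use the limiting absorption principle. A bounded potential that is $O(|x|^{-\alpha})$ with $\alpha>1$ has no positive eigenvalues (Kato), and for real $\lambda$ and $r>\frac12$ (Agmon) [18],

$$\sup_{\nu\in\mathbb R\setminus\{0\}}\big\|\langle x\rangle^{-r}(h_0+\lambda V+i\nu)^{-1}\langle x\rangle^{-r}\big\|<\infty .\tag{9}$$

Write $V=vw^2$, with $w=\langle x\rangle^{-\alpha/2}$ and $v$ bounded. On $L^2(\mathbb R_s\times\mathbb R^d)$, let $K$ be convolution in time with $vw\,g(s)\,w$. Its symbol is

$$K(\nu)=vw\,(h_0+i\nu)^{-1}w ,$$

so $K$ is bounded by (9). Let $\chi$ be the indicator of $0\le s\le\tau$, and put $\bar\chi=1-\chi$ and $K_\tau=\chi K\chi$. We claim that for $\tau\ge1$

$$\|K_\tau\|_3^3\le C\big(\tau+\tau^{d+2-3\alpha+\eta}\big).\tag{10}$$

Split $g=g^<+g^>$ at $|k|=2$. The Kato–Seiler–Simon inequality [17] states that $\|f_1(x)f_2(-i\nabla)\|_6\le C\|f_1\|_{L^6}\|f_2\|_{L^6}$. In $d+1$ variables it gives

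$$\|\chi wg^>w\chi\|_3^3\le C\tau\int w^6dx\iint_{|k|>2}|\epsilon_k+i\nu|^{-3}\,d\nu\,dk\le C\tau .$$

For $X_r=\langle x\rangle^{-r}\chi g^<\chi\langle x\rangle^{-r}$ we have three bounds:

- $\|X_0\|\le\tau$, because $\|g(s)\|\le1$.
- $\|X_r\|\le C$ for $r>\frac12$, by (9) at $\lambda=0$ and the boundedness of $g^>$.
- $\|X_r\|_2^2\le C\tau$ for $r>d/4$, by the proof of (8). The momentum cutoff removes the singularity at $s=0$.

Complex interpolation [17] of the first two gives $\|X_r\|\le C\tau^{1-2r+\eta}$ for $0\le r\le\frac12$. A second interpolation gives

$$\|X_{\alpha/2}\|_3^3\le\|X_{r_0}\|\,\|X_{r_1}\|_2^2\qquad\text{whenever } r_0+2r_1=\tfrac32\alpha .$$

Taking $r_1$ just above $d/4$, and so $r_0$ just below $(3\alpha-d)/2$, proves (10).

For $j\ge3$ the integral in (4) equals $\operatorname{tr}K_\tau^j$. This is immediate if $V$ is smoothly cut off at large $|x|$ and $g$ at large $|k|$, since $K_\tau$ is then Hilbert–Schmidt. When the cutoffs are removed, $K_\tau$ converges in $\|\cdot\|_3$. The loops converge by (6), because $B$ converges in $\|\cdot\|_2$. Indeed, $V_2\in L^2$, and by (3) a smooth dyadic piece of $V_1$ at radius $L$ contributes $O(L^{(d-1)/2-\alpha})$ to $\|B\|_2$, which is summable.

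Summing (4) and (5) and continuing analytically, we obtain for all $\lambda$

$$Z=e^{\lambda^2\Phi(\tau)}\,{\det}_3(1+\lambda K_\tau),\qquad \mathcal F=Z\big[\langle\phi,e^{-\tau h_0}\phi\rangle-\lambda\langle y_1,(1+\lambda K_\tau)^{-1}y_2\rangle\big].\tag{11}$$

Here $\lambda^2\Phi$ is the term $j=2$ of (4). The vectors $y_1(s)=we^{-(\tau-s)h_0}\phi$ and $y_2(s)=vwe^{-sh_0}\phi$ satisfy $\|y_1\|\|y_2\|\le C\tau$.

### 3.2 The Boson Term

The factor $e^{\lambda^2\Phi}$ is what one obtains by treating particle-hole pairs as independent bosons. Explicitly, $\Phi(\tau)=\int_0^\tau(\tau-s)R(s)\,ds$, where

$$R(s)=-\operatorname{tr}[Vg(s)Vg(-s)]=\int\frac{dq}{(2\pi)^d}\,|\hat V(q)|^2S_s(q),$$

$$S_s(q)=\int_{|k|<1<|k+q|}\frac{dk}{(2\pi)^d}\,e^{-s(\epsilon_{k+q}-\epsilon_k)} .$$

The square root of $R(s)$ is a seminorm in $V$. For $V_2$ alone, (8) gives $R(s)\le CJ_{\alpha',\alpha'}(s)\le Cs^{-2}$, which will be negligible. It therefore suffices to treat $V_1$, for which $|q|\le\frac12$.

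The density of pairs with energy $\omega$ is

$$\frac{1}{(2\pi)^d|q|}\operatorname{vol}\{k_\perp\in\mathbb R^{d-1}:\ 1-k_\parallel^2-2\omega<k_\perp^2<1-k_\parallel^2\},\qquad k_\parallel=\frac{\omega}{|q|}-\frac{|q|}2 .$$

For $\omega\le|q|/2$ this volume is $\Omega_d\,\omega\,[1+O(|q|+\omega/|q|)]$, where $\Omega_2=2$ and $\Omega_3=2\pi$. Pairs of higher energy contribute at most $C|q|e^{-s|q|/2}$ to $S_s$. Hence $S_s(q)\le C\min(|q|,s^{-2}|q|^{-1})$, and

$$S_s(q)=\frac{\Omega_d}{(2\pi)^ds^2|q|}\Big[1+O\Big(|q|+\frac1{s|q|}\Big)\Big]\qquad(s|q|\ge1).\tag{12}$$

In the direction of a unit vector $e$, the region $|k|<1<|k+q|$ has thickness $(e\cdot q)_++O(q^2)$. The pair energy there is $e\cdot q+O(q^2)$. Thus, as $s\to\infty$,

$$sS_s(p/s)\to(2\pi)^{-d}\int(e\cdot p)_+\,e^{-e\cdot p}\,de .$$

The radial weight in $R$ is $|q|^{-\beta}d|q|$. For $0<\beta<2$ we put $q=p/s$ and use dominated convergence. For $\beta=0$ we integrate (12) over $|q|\ge1/s$; the rest is $O(s^{-2})$. This gives $R(s)\sim As^{\beta-2}$ for $\beta>0$, and $R(s)\sim As^{-2}\ln s$ for $\beta=0$, with

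$$A=\frac{\int|\tilde\Theta(e)|^2de}{(2\pi)^{2d}}\times\begin{cases}\dfrac{\pi^{(d-1)/2}\,\Gamma(2-\beta)\,\Gamma(\beta/2)}{\Gamma\big((\beta+d-1)/2\big)},&\beta>0,\\[2mm] \Omega_d,&\beta=0.\end{cases}\tag{13}$$

For $\beta\ge1$, put $M=\Phi$. For $\beta<1$, remove the part linear in $\tau$ by putting

$$M(\tau)=\Phi(\tau)-\tau\int_0^\infty R\,ds=-\int_0^\infty\min(s,\tau)R(s)\,ds .$$

Then, as $\tau\to\infty$,

$$M(\tau)\sim\begin{cases}-\tfrac12A\ln^2\tau,&\beta=0,\\ A\tau\ln\tau,&\beta=1,\\ A\tau^\beta/[\beta(\beta-1)],&\text{otherwise.}\end{cases}\tag{14}$$

### 3.3 Upper Bound on the Higher Loops

The series (4) cannot be estimated term by term at strong coupling, so we bound the determinant as a whole for complex $\lambda$.

For real $\lambda$, (9) shows that

$$(1+\lambda K(\nu))^{-1}=1-\lambda vw(h_0+\lambda V+i\nu)^{-1}w$$

is uniformly bounded. So $1+\lambda K$ is invertible on an open set containing the real axis. Let $\mathcal O$ be any bounded convex neighbourhood of 0 whose closure lies in this set. Countably many such domains cover the real axis.

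Define the error scale

$$\mathcal E(\tau)=\begin{cases}\ln\tau,&3\alpha>d+2,\\ \tau^{d+2-3\alpha+\eta},&3\alpha\le d+2,\ \beta<1,\\ \tau+\tau^{d+2-3\alpha+\eta},&\beta\ge1.\end{cases}$$

Since $d+2-3\alpha=\beta-(\alpha-1)$, we have $\mathcal E=o(|M|)$ for small $\eta$. Let $G$ stand for either $Z$ or $\mathcal F$. We shall find an analytic function $E(\lambda)$, real for real $\lambda$ and zero at $\lambda=0$, such that

$$\big|G(\tau,\lambda)\,e^{\tau E(\lambda)-\lambda^2M(\tau)}\big|\le e^{C\mathcal E(\tau)},\qquad\lambda\in\mathcal O,\ \tau\ge2 .\tag{15}$$

For $\beta\ge1$ this follows from (7), (10) and (11), with $E=0$. The rest of this subsection treats $\beta<1$, where a term of order $\tau$ must be extracted exactly.

**The threshold energy.** We first check that $\int\|K(\nu)\|_3^3\,d\nu<\infty$. For $|\nu|\ge1$ the Kato–Seiler–Simon inequality bounds the integrand by $C|\nu|^{d/2-3}$. For $|\nu|\le1$ we use $\|K(\nu)\|_3^3\le C\|K(\nu)\|_2^2$. By (8), the Hilbert–Schmidt norm of the time kernel is integrable on $|s|\le1$ and square integrable on $|s|\ge1$. Plancherel's theorem then shows that $\|K(\nu)\|_2^2$ is locally integrable.

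We may therefore define $E$ by $E(0)=0$ and

$$E'(\lambda)=-2\lambda\int_0^\infty R\,ds-\frac{\lambda^2}{2\pi}\int\operatorname{tr}\big[K(\nu)^3(1+\lambda K(\nu))^{-1}\big]d\nu .\tag{16}$$

For real $\lambda$ this is real, because $\nu\to-\nu$ conjugates the trace.

**A determinant with the linear term removed.** Put $T=K(1+\lambda K)^{-1}$ and $D=[\chi,K]$. By (8), $D$ is Hilbert–Schmidt, and so is

$$[\chi,T]=(1-\lambda T)D(1-\lambda T).$$

On the range of $\chi$, solve $dU/d\lambda=-U\chi T\chi$ with $U(0)=1$. The solution is analytic and invertible in $\mathcal O$, and it is bounded uniformly in $\tau$. Set $Y=U(1+\lambda K_\tau)$. Using $K=T+\lambda TK$, we find

$$\frac{dY}{d\lambda}=\lambda\,U\chi T\bar\chi K\chi=-\lambda\,U\chi(1-\lambda T)D(1-\lambda T)\bar\chi D\chi .\tag{17}$$

Thus $Y-1$ is trace class. For small $\lambda$,

$$\frac{d}{d\lambda}\ln\det Y=\operatorname{tr}\big[K_\tau(1+\lambda K_\tau)^{-1}-\chi T\chi\big].$$

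Insert $T=K-\lambda K^2+\lambda^2K^3(1+\lambda K)^{-1}$ and the same identity for $K_\tau$. The terms of first order in $K$ cancel. Those of second order give

$$\lambda\operatorname{tr}\chi K\bar\chi K\chi=-\lambda\int_{s\in[0,\tau]}\int_{s'\notin[0,\tau]}R(|s-s'|)\,ds'\,ds=2\lambda M .\tag{18}$$

The remaining two are the derivative of $\ln\det_3(1+\lambda K_\tau)$ and $\tau$ times the last term of (16). Comparing with (11) and continuing analytically gives

$$\det Y=Z\,e^{\tau E}\qquad\text{throughout }\mathcal O.\tag{19}$$

**Gain from the decay of the potential.** The growth of $M$ comes from large $|x|$, where any further factor of $V$ is small. To use this, put $\rho=\langle x\rangle^{-\varepsilon}$ with $0<2\varepsilon<\alpha-1$.

Call an operator *localized* if it equals $\rho X\rho$, with $X$ bounded uniformly in $\tau$ and in $\lambda\in\mathcal O$. By (9), $K$ is localized. So is $T=K-\lambda K(1+\lambda K)^{-1}K$. The Dyson series for $U$ then shows that $U-1$ is localized too.

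Apply (8) with $p=\alpha+2\varepsilon<d$ and $p'=\alpha$, so that $\gamma=\beta-2\varepsilon$. If $3\alpha>d+2$, choose $2\varepsilon>\beta$. Otherwise choose $2\varepsilon$ close to $\alpha-1$. In both cases

$$\|\rho D\|_2^2+\|D\rho\|_2^2\le C\int_0^\infty\min(s,\tau)\,J_{\alpha+2\varepsilon,\alpha}(s)\,ds\le C\mathcal E(\tau).\tag{20}$$

By cyclicity, the trace of (17) is $-\lambda\operatorname{tr}(L_1DL_2D)$, where

$$L_1=\chi U\chi(1-\lambda T),\qquad L_2=(1-\lambda T)\bar\chi .$$

Both $L_1-\chi$ and $L_2-\bar\chi$ are localized. Replacing $L_1,L_2$ by $\chi,\bar\chi$ gives $2\lambda M$, by (18). Every other term has the form $\operatorname{tr}(\rho X\rho\,DX'D)$ with $X,X'$ uniformly bounded, so it is at most $C\|\rho D\|_2\|D\rho\|_2$.

Since $T$ is localized, the first form of (17) also gives $\|dY/d\lambda\|_2\le C\|\rho D\|_2$. Integrating from 0 to $\lambda$ and using (20), we get

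$$\operatorname{tr}(Y-1)=\lambda^2M+O(\mathcal E),\qquad\|Y-1\|_2^2\le C\mathcal E .$$

Now $\det Y=e^{\operatorname{tr}(Y-1)}\det_2Y$ and $(1+\lambda K_\tau)^{-1}=Y^{-1}U$. Therefore (7), (11) and (19) prove (15) for both $Z$ and $\mathcal F$. The extra factor $C\tau$ in $\mathcal F$ is absorbed into $e^{C\mathcal E}$.

### 3.4 The Matching Lower Bound

With the constant $C$ of (15), put

$$u_\tau(\lambda)=\mathcal E(\tau)^{-1}\ln\big|G\,e^{\tau E-\lambda^2M}\big|-C .$$

This function is subharmonic and nonpositive in $\mathcal O$. At $\lambda=0$ we have $Z=1$, and the assumption on $\phi$ gives $\mathcal F=\langle\phi,e^{-\tau h_0}\phi\rangle\ge c/\tau$. So $u_\tau(0)$ is bounded below uniformly in $\tau$.

For $j\ge4$, define $\tau_j$ by $\ln\tau_j=e^{\sqrt j}$ if $\beta$ is 0 or 1, and by $\tau_j^\beta=e^{\sqrt j}$ otherwise. In every case

$$j^2\mathcal E(\tau_j)/|M(\tau_j)|\to0 .$$

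The sum $u=\sum_jj^{-2}u_{\tau_j}$ is a decreasing limit of subharmonic functions, and it is finite at 0. It is therefore subharmonic, and the set where $u=-\infty$ is polar [15]. Let $\mathcal X$ be the real part of the union of these sets, over the countably many domains $\mathcal O$ and both choices of $G$. Then $\mathcal X$ has zero logarithmic capacity, and hence Hausdorff dimension zero.

For real $\lambda\notin\mathcal X$ we have $u_{\tau_j}(\lambda)\ge j^2u(\lambda)$ with $u(\lambda)$ finite. If also $\lambda\ne0$, it follows that

$$\ln G(\tau)+\tau E\sim\lambda^2M(\tau)\tag{21}$$

along the sequence $\tau_j$. Monotonicity fills in the gaps:

- For $\beta<1$, (15) shows that $Ge^{\tau E}$ is bounded. So there is no spectral weight below $E$, and $Ge^{\tau E}$ is nonincreasing. Also $M(\tau_{j+1})\sim M(\tau_j)$.
- For $\beta\ge1$, $\tau^{-1}\ln G$ is nondecreasing by Jensen's inequality. Also $M(\tau_{j+1})/\tau_{j+1}\sim M(\tau_j)/\tau_j$.

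Thus (21) holds as $\tau\to\infty$ without restriction.

For photoemission at weak coupling there are no exceptions. If $|\lambda|<1/\|K\|$, then $Z\ne0$ by (11), so $u_\tau$ is harmonic in this disc. Harnack's inequality on smaller discs gives

$$\ln Z+\tau E=\lambda^2M+O(\mathcal E).\tag{22}$$

### 3.5 The Threshold Law

Let $N(\omega)$ be the weight of $W$, or of $W_0$, at energies up to $\omega$. Put $\Lambda=\lambda^2A$. For every real $\lambda\neq0$, the upper bounds below follow from (15) and $N(\omega)\le e^{\tau\omega}G(\tau)$. The lower bounds use (21).

Suppose first that $\beta\ne0,1$. We use the exponential Tauberian theorems of de Bruijn and Kasahara [19, §4.12]. They state that

$$\ln G+\tau E\sim a\tau^\beta\quad\text{implies}\quad\ln N(E+\omega)\sim\inf_{\tau>0}\,(\omega\tau+a\tau^\beta).$$

This holds as $\omega\downarrow0$ when $0<\beta<1$ and $a<0$, and as $\omega\to-\infty$ when $\beta>1$ and $a>0$. In our case $a=\Lambda/[\beta(\beta-1)]$. The infimum is attained at $\tau^{\beta-1}=(1-\beta)\omega/\Lambda$ and equals $-\Lambda\tau^\beta/\beta$.

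For $\beta=0$, take $\tau=1/\omega$ for the upper bound. For the lower bound use $Ge^{\tau E}\le N(E+\omega)+e^{-\tau\omega}$ with $\tau=\omega^{-1}\ln^3(1/\omega)$. The last term is then negligible.

For $\beta=1$ and $\omega\to-\infty$, take $\ln\tau=(1-\eta)|\omega|/\Lambda$ for the upper bound. It gives $\ln N(\omega)\le-(\eta-o(1))\tau|\omega|$. For the lower bound take $\ln\tau=(1+\eta)|\omega|/\Lambda$ in the Cauchy–Schwarz estimate

$$G(\tau)\le e^{\tau|\omega|}+\sqrt{N(\omega)G(2\tau)} .$$

Since $\ln G(\tau)\sim(1+\eta)\tau|\omega|$, the square root eventually exceeds 1. Hence $-\ln N(\omega)\le\ln G(2\tau)=O(\tau\ln\tau)$.

We have proved the following.

**Theorem.** *Let $d=2$ or $3$, and let $V$ satisfy (2). Put $\Lambda=\lambda^2A$, with $A$ given by (13). There is a set $\mathcal X$ of zero logarithmic capacity such that the following hold, for both absorption and photoemission, at every real $\lambda\ne0$ outside $\mathcal X$.*

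*If $\beta<1$, the spectrum begins at the energy $E(\lambda)$ defined by (16). As $\omega\downarrow0$,*

$$\ln N(E+\omega)\sim\begin{cases}-\dfrac\Lambda2\,\ln^2\dfrac1\omega,&\beta=0,\\[3mm] -\dfrac\Lambda\beta\Big(\dfrac{\Lambda}{(1-\beta)\,\omega}\Big)^{\beta/(1-\beta)},&0<\beta<1.\end{cases}\tag{23}$$

*If $\beta\ge1$, the spectrum has no threshold. As $\omega\to-\infty$,*

$$\ln\big(-\ln N(\omega)\big)\sim\frac{|\omega|}{\Lambda}\quad(\beta=1),\qquad \ln N(\omega)\sim-\frac\Lambda\beta\Big(\frac{(\beta-1)|\omega|}{\Lambda}\Big)^{\beta/(\beta-1)}\quad(1<\beta<2).\tag{24}$$

*The upper bounds on $N$ contained in these formulas hold for every real $\lambda\ne0$. For photoemission, the formulas hold without exception when $0<|\lambda|<1/\|K\|$.*

### 3.6 Computations in 2D

For an isotropic tail $\Theta=1$,

$$\tilde\Theta=2^{d-\alpha}\pi^{d/2}\,\Gamma\big(\tfrac{d-\alpha}2\big)\big/\Gamma\big(\tfrac\alpha2\big).$$

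In 2D we have $\beta=3-2\alpha<1$, so (23) always applies. For $1<\alpha<\frac32$,

$$A=\frac{2^\beta\,\Gamma(2-\beta)\,\Gamma(\beta/2)}{4\sqrt\pi\,\Gamma\big((\beta+1)/2\big)}\left[\frac{\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)}\right]^2 .$$

For example, $\alpha=\frac54$ gives $\ln N(E+\omega)\sim-4\Lambda^2/\omega$. The marginal case $\alpha=\frac32$ has $A=\Gamma(\frac14)^2/[2\pi\Gamma(\frac34)^2]$.

### 3.7 Computations in 3D

Here $\beta=4-2\alpha$. For $\Theta=1$ and $1<\alpha<2$,

$$A=\frac{2^\beta\,\Gamma(2-\beta)}{2\pi\beta}\left[\frac{\Gamma\big((3-\alpha)/2\big)}{\Gamma(\alpha/2)}\right]^2 .$$

The threshold disappears at $\alpha=\frac32$, where $A=1/\pi$.

At $\alpha=2$, the tail $1/r^2$ has $\tilde\Theta=2\pi^2$. The dipole tail $\cos\theta/r^2$ has $|\tilde\Theta|=4\pi|\cos\theta_q|$. Restoring units in (23) gives

$$\ln N(E+\omega)\sim-c_0\Big(\frac{m\lambda}{\hbar^2}\Big)^2\ln^2\frac{\epsilon_F}{\omega},\qquad c_0=\begin{cases}1/4,&V\sim1/r^2,\\ 1/(3\pi^2),&V\sim\cos\theta/r^2.\end{cases}\tag{25}$$

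The coefficient depends neither on the density nor on the potential near the origin.

We finish with the Coulomb endpoint $\alpha=1$, where (3) fails. Take the screened potential

$$\hat V(q)=\frac{4\pi\zeta(q)}{q^2+\kappa^2},$$

in which $\zeta$ gives the core a finite size. The construction of the spectra and (4)–(6) apply, since they need only $V$ bounded and $\|B\|_2<\infty$. Moreover, $\|V\|_\infty$ stays bounded as $\kappa\to0$.

At fixed $\kappa$, (12) shows that $\lambda^2s^2R(s)$ has a limit as $s\to\infty$. For small $\kappa$ this limit is asymptotic to $(\lambda/\pi\kappa)^2$, which is the exponent of [10].

Now let $\kappa\to0$ at fixed $\lambda\ne0$. Since $S_0(q)=|q|/(8\pi^2)+O(|q|^3)$,

$$\Sigma^2:=\lambda^2R(0)=\lambda^2\|B\|_2^2=\frac{\lambda^2}{\pi^2}\ln\frac1\kappa+O(1).$$

Pair energies are at most $2|q|$, so $0\le R(0)-R(s)\le Cs$ uniformly in $\kappa$. Put $\tau=t/\Sigma$ with $t>0$ fixed. Then $\lambda^2\Phi\to t^2/2$. By (6), the terms $j\ge3$ of (4) sum to $O(1/\Sigma)$, and by (5), $\mathcal F/Z\to1$. Thus $G(t/\Sigma)\to e^{t^2/2}$, and the continuity theorem gives

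$$N(\Sigma x)\to\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy .\tag{26}$$

The line becomes a Gaussian of diverging width. Its weight in any frequency window of fixed length tends to zero.

## 4 Conclusions

The theory of [1–6] describes the edge when the sum of squared phase shifts is finite. Equations (23) and (24) describe it for the power-law tails with $\alpha>1$ for which that sum is infinite.

In the short-range problem, the Born-level boson calculation of [4,10] gives the exponent only to lowest order in the potential. For long-range tails the boson term gives the exact leading asymptotics even at strong coupling. The higher loops shift the threshold and otherwise contribute only at lower order. In this model they therefore cannot restore a power law, the possibility raised for a different model in [13].

In [10] the unscreened Coulomb potential was expected to give a divergent absorption at all frequencies. Equation (26) shows that, for a normalized orbital $\phi$, it is the width of the line that diverges.

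Our results concern the logarithm of the integrated spectrum of noninteracting electrons. They do not give pointwise values of $W$ or prefactors. We have not decided whether exceptional couplings actually occur. One dimension, and tails with $\alpha\le1$ other than the limit (26), are not covered.
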